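# A short proof of the Ozsváth–Szabó obstruction to Seifert fibered surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozsváth and Szabó proved that if $1/q$ surgery on a knot in $S^3$ is Seifert fibered, then the non-zero torsion coefficients of the knot all have the same sign. We give a short proof that uses no twisted coefficients, no exact sequence for fractional surgeries, no knot Floer complex and no mapping cone formula. The key observation is that the cobordism from $0$-surgery to $1$-surgery, after $q-1$ blow-ups, splits along the $1/q$ surgery.

## 1. Introduction

Let $K\subset S^3$ be a knot and let $Y_r=S^3_r(K)$ be the result of $r$-surgery on it. Write its symmetrized Alexander polynomial and its torsion coefficients as
$$\Delta_K(T)=a_0+\sum_{i>0}a_i(T^i+T^{-i}),\qquad t_i=\sum_{j\ge1}j\,a_{|i|+j}.$$

**Theorem A** (Ozsváth–Szabó [1, Theorem 1.1]). *If $Y_{1/q}$ is Seifert fibered for some integer $q\neq0$, then all the non-zero $t_i$ have the same sign.*

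With one of its orientations, a Seifert fibered homology sphere bounds a positive definite star-shaped plumbing of spheres whose non-central weights are at least $2$ (see [5, §1]). As in [1], we call such an orientation *positive*. The mirror knot $\bar K$ has the same Alexander polynomial as $K$, and $S^3_{r}(\bar K)=-Y_{-r}$. So Theorem A follows from the next statement, which also identifies the sign.

**Theorem A′.** *Let $q\ge1$ and $\epsilon=\pm1$. If $Y_{\epsilon/q}$ is a positively oriented Seifert fibered space, then $\epsilon\, t_i\ge0$ for every $i$.*

### Previous proofs

Call a rational homology sphere *even* if its Heegaard Floer homology $HF^+$ is supported in even $\mathbb Z/2$-grading. The known proofs quote from [5] that positively oriented Seifert spaces are even. They then transfer this information from $Y_{\pm1/q}$ to the knot in one of two ways.

* Ozsváth and Szabó [1] use a special exact sequence for fractional surgeries. Its middle term is the Floer homology of $Y_0$ with coefficients twisted by $\mathbb Q[\mathbb Z/q]$. They then compare the twisted and untwisted reduced groups, correction terms and Euler characteristics [1, Proposition 2.5 and Lemmas 2.6, 2.7].
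* Wu [10] and Gainullin [11] use the knot Floer complex, the mapping cone formula for rational surgeries, and the associated integers $V_k,H_k$. Wu's Theorem 1.2 covers Theorem A′ except for $t_0$ when $\epsilon=-1$, and Gainullin's Theorem 5 includes that case. Both papers also treat other slopes.

Kronheimer, Mrowka, Ozsváth and Szabó proved related obstructions with monopole Floer homology [9, §8.1].

### What is new

The theorem is known, and our contribution is the proof. It has three steps.

1. If $Y_{\epsilon/q}$ is even, so is $Y_\epsilon$ (§3).
2. The ordinary exact triangle then gives the signs of the $t_i$ (§4).
3. Positively oriented Seifert homology spheres are even (§5).

The new argument is Step 1, where a single Kirby diagram replaces the twisted coefficients of [1] and the mapping cones of [10, 11]. The definite cobordism appearing there is of a familiar kind [12, Lemma 2.6], and the blow-up formula is used in [9, §7] to prove a vanishing result for surgery cobordisms. We use it to factor the maps of the ordinary triangle through the fractional surgery.

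Step 2 adapts the case $q=1$ of [1], avoiding duality and the invariants $d_{\pm1/2}$. Step 3 is extracted from [5, Lemma 2.6 and Proposition 2.8]. We prove it in full, without the combinatorial calculation of $HF^+$ in [5].

Thus we quote nothing about the Floer homology of Seifert spaces or of fractional surgeries. The general facts that we do quote already underlie the original proof, directly or through [5]. In §6 we also recover the obstructions of [1] that are stated in terms of $HF^+_{\rm red}(Y_0)$ and knot Floer homology.

## 2. Standard facts

Coefficients are in $\mathbb F=\mathbb Z/2$. We write $HF^+(Y)$ for the sum over all Spin$^c$ structures. It is a $\mathbb Z/2$-graded $\mathbb F[U]$-module. Put
$$\mathcal T=HF^+(S^3)=\mathbb F[U,U^{-1}]/U\,\mathbb F[U].$$
This module has dimension one in each degree $0,2,4,\dots$, and a copy of it is called a *tower*. Every proper submodule of a tower is finite-dimensional. Since $U$ is surjective on a tower, any module map from a tower to a module on which $U$ is nilpotent vanishes.

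**(F1) Towers.** For a rational homology sphere $Y$, the image of $HF^\infty(Y)$ in $HF^+(Y)$ is a sum of towers, one for each Spin$^c$ structure. It is even and has finite codimension [2, §10]. We call $Y$ an *L-space* if this image is everything, or equivalently if $U$ is surjective on $HF^+(Y)$.

For an integer homology sphere, the tower occupies the degrees $d(Y),d(Y)+2,\dots$, where $d(Y)$ is an even integer. If $Y$ bounds a positive definite four-manifold, then $d(Y)\le0$ [4, Proposition 4.2 and Corollary 9.8].

**(F2) Cobordism maps.** A cobordism $W$ with a Spin$^c$ structure $\mathfrak s$ induces a module map $F_{W,\mathfrak s}$ on $HF^+$.

* If an integer homology sphere cuts $W$ into $W_1$ followed by $W_2$, then $F_{W,\mathfrak s}=F_{W_2,\mathfrak s|W_2}\circ F_{W_1,\mathfrak s|W_1}$ [3, Theorem 3.4].
* Each $\mathfrak s$ has an extension to the blow-up $W\#\overline{\mathbb{CP}}{}^2$ that induces the same map [3, Theorem 3.7].
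* Suppose $W$ consists of two-handles and its ends are rational homology spheres. If $W$ is negative definite, then $F_{W,\mathfrak s}$ preserves parity, because the map on $HF^\infty$ is an isomorphism [4, Proposition 9.4]. If $b_2^+(W)>0$, then $F_{W,\mathfrak s}$ vanishes on the towers [3, Lemma 8.2].

**(F3) The exact triangle** ([2, Theorem 9.12]; see also [6, §4]). Let $J$ be a framed knot in a three-manifold $L$. Let $L'$ be the surgery on $J$, and $L''$ the surgery with the framing raised by one. There is an exact triangle
$$HF^+(L)\to HF^+(L')\to HF^+(L'')\to HF^+(L).$$
Each arrow is $\sum_{\mathfrak s}F_{W,\mathfrak s}$, where $W$ is a two-handle attached along the core of the current filling solid torus. In a Kirby diagram, the three attaching circles are $J$, a $(-1)$-framed meridian of $J$, and a $(-1)$-framed meridian of that meridian.

**(F4) The zero-surgery** ([2, Theorems 5.2, 10.1, 10.17 and §10.4], [4, §3]). Write $H=HF^+(Y_0)=\bigoplus_{i\in\mathbb Z}H(i)$ for the splitting by Spin$^c$ structures. For $i\neq0$, the module $H(i)$ is finite-dimensional, $U$ is nilpotent on it, and
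$$t_i=\dim H_{\rm odd}(i)-\dim H_{\rm ev}(i).\tag{1}$$
The summand $H(0)$ is graded by $\frac12+\mathbb Z$. The degrees $2k+\frac12$ are odd and the degrees $2k-\frac12$ are even. Let $o_k$ and $e_k$ be the respective dimensions of $H(0)$ in these degrees. Both equal $0$ for $k\ll0$ and $1$ for $k\gg0$, and
$$t_0=\sum_{k\in\mathbb Z}(o_k-e_k).\tag{2}$$

Applying (F3) to $K$ with framings $0$ and $-1$ gives the exact triangles
$$\mathcal T\xrightarrow{\ \varphi\ }H\xrightarrow{\ \alpha\ }HF^+(Y_1)\longrightarrow\mathcal T,\tag{3}$$
$$\mathcal T\longrightarrow HF^+(Y_{-1})\xrightarrow{\ \beta\ }H\xrightarrow{\ \psi\ }\mathcal T.\tag{4}$$
The maps into $H$ preserve parity, and the maps out of $H$ reverse it. Their components into or out of $H(0)$ lower degree by $\frac12$. The two unlabelled maps come from negative definite cobordisms, so they preserve parity.

## 3. From $\pm1/q$ to $\pm1$

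**Proposition 1.** *Let $q\ge1$ and $\epsilon=\pm1$. If $Y_{\epsilon/q}$ is even, so is $Y_\epsilon$. If $Y_{-1/q}$ bounds a positive definite four-manifold, so does $Y_{-1}$.*

*Proof.* The cobordism $W\colon Y_0\to Y_1$ inducing $\alpha$ is a two-handle attached along a $(-1)$-framed meridian $\mu$ of $K$. Blow up $q-1$ times, so that $\mu$ has framing $-q$ and acquires $q-1$ meridians of its own, each with framing $-1$.

Attach the handle along $\mu$ first. By a slam-dunk, the resulting three-manifold is surgery on $K$ with coefficient $0-\frac1{-q}=\frac1q$. Hence $W\#(q-1)\overline{\mathbb{CP}}{}^2$ splits as
$$Y_0\xrightarrow{\ X\ }Y_{1/q}\xrightarrow{\ V\ }Y_1.\tag{5}$$
The intersection form of $W$ is zero, since $H_2(W)$ is generated by a surface in $Y_0$. So $b_2^+(V)=0$. As the ends of $V$ are homology spheres, $V$ is negative definite.

Suppose $Y_{1/q}$ is even. By (F2) and (5), each summand $F_{W,\mathfrak s}$ of $\alpha$ factors through a parity-preserving map $HF^+(Y_{1/q})\to HF^+(Y_1)$. So the image of $\alpha$ is even. But an odd class in $HF^+(Y_1)$ maps to zero in $\mathcal T$, so by (3) it lies in the image of $\alpha$. It is therefore zero, and $Y_1$ is even.

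For $\epsilon=-1$, apply (5) to $\bar K$ and read the same oriented four-manifolds from the other end. This shows that the cobordism inducing $\beta$, blown up $q-1$ times, splits as
$$Y_{-1}\xrightarrow{\ V'\ }Y_{-1/q}\xrightarrow{\ X'\ }Y_0,$$
with $V'$ negative definite. If $Y_{-1/q}$ is even, every map induced by $V'$ kills the odd classes of $HF^+(Y_{-1})$. By (F2), so does $\beta$. But the kernel of $\beta$ is even by (4). So $Y_{-1}$ is even.

Finally, if $Y_{-1/q}=\partial P$ with $P$ positive definite, then $P\cup(-V')$ is positive definite and has boundary $Y_{-1}$. ∎

## 4. The signs of the torsion coefficients

**Proposition 2.**

(a) *If $Y_1$ is even, then $t_i\ge0$ for all $i$.*

(b) *If $Y_{-1}$ is even and $d(Y_{-1})\le0$, then $t_i\le0$ for all $i$.*

*Proof.* Let $u_k$ be the dimension of $\mathcal T$ in degree $2k$. Thus $u_k=1$ for $k\ge0$, and $u_k=0$ otherwise.

First consider an arbitrary knot. The odd part of $\ker\psi$ is $\beta(HF^+_{\rm odd}(Y_{-1}))$, which is finite-dimensional by (F1). Since $H_{\rm odd}(0)$ is infinite-dimensional, its image under $\psi$ is an infinite-dimensional submodule of $\mathcal T$. Therefore
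$$\psi(H_{\rm odd}(0))=\mathcal T,\qquad\text{and so}\qquad o_k\ge u_k\ \text{ for all }k.\tag{6}$$
Note also that any module map from a tower to $H$ has image in $H(0)$, because $U$ is nilpotent on the other summands.

(a) The map $\alpha$ reverses parity and $Y_1$ is even, so $\alpha(H_{\rm ev})=0$. By (3),
$$H_{\rm ev}=\varphi(\mathcal T)\subset H(0).$$
Thus $H_{\rm ev}(i)=0$ for $i\ne0$, and $e_k\le u_k\le o_k$ for all $k$. Now apply (1) and (2).

(b) The image of $\beta$ is even, so $\psi$ is injective on $H_{\rm odd}$. By (6), it already maps $H_{\rm odd}(0)$ onto $\mathcal T$. Thus $H_{\rm odd}(i)=0$ for $i\ne0$, and $o_k=u_k$ for all $k$.

Since $\psi$ is onto, exactness of the triangle (4) makes $\beta$ injective. So $\beta$ embeds the tower of $Y_{-1}$ in $H(0)$. That tower is non-zero in every degree $2k\ge0$, because $d(Y_{-1})\le0$. Hence $e_k\ge u_k=o_k$ for all $k$. Again apply (1) and (2). ∎

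## 5. Seifert spaces are even

**Lemma 3.** *In (F3), suppose that $L$ is an L-space and the cobordism $L\to L'$ is positive definite. Then there is a parity-preserving exact sequence*
$$0\to HF^+(L')\to HF^+(L'')\to HF^+(L)\to0.$$

*Proof.* The rational intersection form of the three handles is that of a chain with weights $x,-1,-1$, where $x>0$. Diagonalizing in this order gives $x$, $-1-\frac1x$ and $-\frac1{1+x}$. So all three ends are rational homology spheres, and the second and third cobordisms are negative definite. By (F2), their maps preserve parity and the first map is zero. ∎

Let $\Gamma$ be a forest with integer weights $m(v)$, and let $Y(\Gamma)$ be the boundary of the corresponding plumbing of spheres. The intersection form of the plumbing is
$$\sum_{\text{edges }vw}(x_v+x_w)^2+\sum_v\big(m(v)-\deg v\big)x_v^2.\tag{7}$$
Suppose this form is positive definite and $Y(\Gamma-v)$ is an L-space. Let $\Gamma_v^+$ be $\Gamma$ with $m(v)$ raised by one. Then Lemma 3 gives a parity-preserving exact sequence
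$$0\to HF^+(Y(\Gamma))\to HF^+(Y(\Gamma_v^+))\to HF^+(Y(\Gamma-v))\to0.\tag{8}$$

**Proposition 4** ([5, Corollary 1.4]). *Let $\Gamma$ be positive definite, with $m(v)\ge\deg v$ for all vertices except possibly one vertex $c$. Then $Y(\Gamma)$ is even. In particular, positively oriented Seifert homology spheres are even.*

*Proof.* Call a positive definite forest *good* if $m(v)\ge\deg v$ for all $v$. We first show, by induction on the total weight, that $Y(G)$ is an L-space for every good forest $G$. The empty forest gives $S^3$. For non-empty $G$ there are two cases.

* Some vertex of degree at most $1$ has weight $1$. Blow it down. This lowers both the weight and the degree of its neighbour, if there is one, by $1$. We obtain a good forest with smaller total weight and the same boundary.
* Every vertex of degree at most $1$ has weight at least $2$. Choose such a vertex $v$ and lower its weight by one, obtaining $G'$. The component of $v$ still has a vertex whose weight exceeds its degree: $v$ itself if it is isolated, and another leaf otherwise. So $G'$ is positive definite by (7), and hence good. By induction, $Y(G')$ and $Y(G-v)$ are L-spaces. In the sequence (8) for $G'$, the map $U$ is surjective on the two outer terms. It is therefore surjective on the middle term $HF^+(Y(G))$.

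Now consider $\Gamma$. The forest $\Gamma-c$ is good. Repeatedly raising the weight of $c$ preserves definiteness and eventually makes $\Gamma$ good. So repeated use of (8) embeds $HF^+(Y(\Gamma))$, preserving parity, in $HF^+$ of an L-space. Hence $Y(\Gamma)$ is even.

For a positively oriented Seifert homology sphere, take $c$ to be the centre of the star. ∎

**Proof of Theorems A′ and A.** The manifold $Y_{\epsilon/q}$ is even by Proposition 4, so $Y_\epsilon$ is even by Proposition 1. If $\epsilon=1$, apply Proposition 2(a).

If $\epsilon=-1$, then $Y_{-1/q}$ bounds its positive definite plumbing. By Proposition 1, $Y_{-1}$ also bounds a positive definite four-manifold, so $d(Y_{-1})\le0$ by (F1). Apply Proposition 2(b). ∎

## 6. The Floer-theoretic forms of the obstruction

This section is not needed for Theorem A. Part (i) below is the parity statement for the untwisted zero-surgery that [1] deduces from its Theorem 3.4 and Proposition 3.5. Part (ii) is [1, Theorem 1.4]. Our case $\epsilon=-1$ is the mirror image of the negatively oriented case there, and mirroring does not change the parities in question.

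**Theorem B.** *Let $K$ have genus $g$, and let $Y_{\epsilon/q}$ be a positively oriented Seifert fibered space, with $q\ge1$.*

(i) *$HF^+_{\rm red}(Y_0)$ is supported in odd grading if $\epsilon=1$, and in even grading if $\epsilon=-1$.*

(ii) *$\widehat{HFK}(K,g)$ is non-zero. It is supported in even degrees if $\epsilon=1$, and in odd degrees if $\epsilon=-1$ and $g>1$.*

*Proof.* (i) Recall that $HF^+_{\rm red}(Y_0)=H/U^NH$ for large $N$. The proof of Proposition 2 showed that $H_{\rm ev}$ is a quotient of $\mathcal T$ when $\epsilon=1$, and that $H_{\rm odd}\cong\mathcal T$ when $\epsilon=-1$. In each case $U$ is surjective on that part of $H$.

(ii) The group is non-zero because knot Floer homology detects the genus [8, Theorem 1.2]. For $g>1$ there is a parity-reversing isomorphism $\widehat{HFK}(K,g)\cong H(g-1)$ [7, Corollary 4.5], so (i) gives the claim. The case $g=0$ is the unknot.

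It remains to treat $g=1$ and $\epsilon=1$, where we argue as in [1, §4]. Since $Y_1$ is even, Lemma 3 with $L=S^3$ shows inductively that $Y_N$ is even for all $N\ge1$. Let $C=CFK^\infty(K)$. By the large surgery theorem [7, Theorem 4.4], the homology of $A=C\{i\ge0\text{ or }j\ge0\}$ is a Spin$^c$ summand of $HF^+(Y_N)$ for large $N$, and so is even.

The projection $A\to C\{i\ge0\}$ has kernel $C\{i<0,\ j\ge0\}$. Since $g=1$, the homology of this kernel is $\widehat{HFK}(K,1)$, shifted in degree by $2$, with $U$ acting as zero. The connecting map from $H_*(C\{i\ge0\})=\mathcal T$ therefore vanishes. So $\widehat{HFK}(K,1)$ embeds in $H_*(A)$ and is even. ∎

**Remarks.**

1. Theorem B also holds over $\mathbb Q$, the field used in [1]. By universal coefficients, vanishing in one parity passes from $\mathbb F$ to $\mathbb Q$, and Euler characteristics are unchanged. This gives (ii). It also shows that $Y_\epsilon$ is even over $\mathbb Q$, after which §4 applies verbatim and gives (i).
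2. Lemma 3 embeds $HF^+(Y_1)$ in $HF^+(Y_p)$, preserving parity, for every integer $p\ge1$. So the conclusions for $\epsilon=1$ also hold whenever some such $Y_p$ is even. With Proposition 4, this recovers the case of positive integer surgeries in [1, Theorem 3.4].
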